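\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\prf}[1]{\par\emph{Proof of Claim #1.}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tP}{\widetilde P}
\newcommand{\tQ}{\widetilde Q}
\title{Sharp asymptotics in Douglas' conjecture\\ for $m$-Kronecker quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
For each $m\ge3$, we prove an asymptotic formula for the Euler characteristics
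of $m$-Kronecker moduli spaces. It is uniform over all coprime dimension vectors
as the dimension of the moduli space tends to infinity.
We also show that the growth rate in Douglas' conjecture is differentiable
exactly at the irrational slopes.
\end{abstract}

\section{Introduction and statement of the theorems}
Fix an integer $m\ge3$, and write $K(m)$ for the Kronecker quiver with $m$ arrows.
For coprime positive integers $a$ and $b$, we denote by $E_m(a,b)$ the Euler
characteristic of the moduli space of stable complex representations of $K(m)$
of dimension vector $(a,b)$. The stability condition is the nontrivial one, as
in~\cite{O}. Put
\[
 \lambda_\pm=\frac{m\pm\sqrt{m^2-4}}2,\qquad I=(\lambda_-,\lambda_+),\qquad
 \Delta=\Delta(a,b)=mab-a^2-b^2.
\]
We have $\Delta>0$ exactly when $b/a\in I$, and the moduli space then has
dimension $\Delta+1$. In the remaining cases it is empty or a point.

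Okada~\cite[Theorem 1.1]{O} proved Douglas' conjecture~\cite[Conjecture 6.1]{W}:
there is a continuous function $F_m$ on $[\lambda_-,\lambda_+]$ such that
$a^{-1}\log E_m(a,b)\to F_m(r)$ whenever $a\to\infty$ and $b/a\to r$ through
nonempty moduli spaces. This determines $E_m(a,b)$ up to a factor $e^{o(a)}$.
We determine it up to a factor $1+o(1)$.

\begin{theorem}\label{thm:main}
There is a continuous function $G_m:I\to(0,\infty)$, bounded above and away from
zero, such that for all coprime positive integers $a,b$ with $\Delta>0$,
\begin{equation}\label{eq:main}
 E_m(a,b)=G_m(b/a)\,\Delta^{-5/4}\,e^{aF_m(b/a)}
 \Bigl(1+O\bigl(\Delta^{-1/4}\log(2\Delta)\bigr)\Bigr).
\end{equation}
The implied constant depends only on $m$.
\end{theorem}

\begin{theorem}\label{thm:reg}
The function $F_m$ has the following properties on $I$.
\begin{enumerate}
\item It is locally Lipschitz and has one-sided derivatives $F_m'(r^\pm)$
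everywhere. It is differentiable at every irrational number.
\item At every reduced fraction $r=b/a$ we have $F_m'(r^+)>F_m'(r^-)$.
As $a\to\infty$, uniformly for $r$ in compact subsets of $I$,
\[
 F_m'(r^+)-F_m'(r^-)\sim m\,\zeta(3/2)\,G_m(r)\,a\,\Delta^{-5/4}.
\]
\item It is neither convex nor concave on any interval.
\item For rational $r$, the number $e^{F_m(r)}$ is algebraic.
\end{enumerate}
\end{theorem}

In particular, for every real $r\in I$ we have
\[
 \log E_m(a,b)=aF_m(r)-\tfrac52\log a+O(1)
\]
along any sequence of coprime pairs with $b-ra$ bounded.
C\'ordova and Shao~\cite[Section 2.2]{CS} conjectured an expansion of this form.

The exponent $-5/2$ was known at slope one~\cite{W,GLMMN}. For the pairs
$(a,ra+1)$ with $r\in\Z$, it was obtained in~\cite{CS} by a saddle point
computation with a numerically checked hypothesis. That paper also found
numerically that Weist's smooth candidate for $F_m$ is incorrect;
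Theorem~\ref{thm:reg} rules it out for every $m$.
Claim~4 of Theorem~\ref{thm:reg} was conjectured in~\cite{CS}.
Mainiero~\cite{Ma} deduced it from algebraicity of the wall functions, an
observation of Kontsevich and Soibelman (see~\cite{Ma,KS}). Under the same
assumption he obtained asymptotics on a fixed rational ray, with an
unspecified exponent and a possibly oscillating factor.
We include a short proof of the algebraicity that we need.

\subsection{The curves and the cusp argument}
We cut the wall-crossing formula at a slope $r$. This produces a one-parameter
family of parametrized curves in a cluster surface. At the boundary of
convergence, the curve acquires a cusp. The cusp has parameters
$(\ell_c,\sigma_c)$ and a local invariant $D$, and we prove
\begin{equation}\label{eq:answer}
 F_m(r)=-\ell_c(r),\qquad F_m'(r^\pm)=\sigma_c(r^\pm),\qquad
 G_m(r)=\frac{(mr-1-r^2)^{5/4}}{m\sqrt{\pi D(r)}}.
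\end{equation}
For rational $r$, the curve is given by the finite polynomial
system~\eqref{eq:system}. We do not obtain a closed formula for $F_m$, and we
do not address the log-concavity conjecture of~\cite{O}.

Convexity of the two real branches shows that the cusp is ordinary
(Section~\ref{sec:rational}). A genus count shows that there is no other cusp
(Section~\ref{sec:unique}). A residue formula then gives the asymptotics
(Section~\ref{sec:coeff}), and the area of the loop that shrinks to the cusp
gives the derivative (Section~\ref{sec:derivative}).

Lemma~\ref{lem:positive} is a form of the broken line argument of~\cite{GHKK}.
Splitting the wall-crossing formula in two is in the spirit of the
Riemann--Hilbert problem of~\cite{GMN}. Identity~\eqref{eq:jacobian} has the form
of the string equation of Laplacian growth, where cusps also
form~\cite{MWZ}.

\section{A family of curves from the wall-crossing formula}
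\subsection{Wall functions}
For $h=(i,j)$, write $z^h=x^iy^j$. A primitive vector
$\gamma=(a,b)\in\Z_{\ge0}^2$ and a series $g_\gamma\in1+t\Q[[t]]$ define an
automorphism of $\Q[[x,y]][x^{\pm1/m},y^{\pm1/m}]$ by
\[
 T_\gamma(z^h)=z^h\,g_\gamma(z^\gamma)^{m(aj-bi)}.
\]
We call $T_\gamma$ the wall of slope $b/a$. We quote the following results.

\begin{theorem}\label{thm:walls}
Let $g_{(1,0)}=g_{(0,1)}=1+t$. There are unique series $g_\gamma$ such that
\[
 T_{(1,0)}T_{(0,1)}=T_{(0,1)}\cdots T_\gamma\cdots T_{(1,0)},
\]
where the slopes decrease from left to right \cite[Section 1.3]{GP}.
For $a,b>0$, they satisfy the following.
\begin{enumerate}
\item $g_\gamma=1+E_m(a,b)t+O(t^2)$ \textup(\cite{R}, \cite[Theorem 1]{GP}\textup).
\item $g_\gamma=\prod_{k\ge1}(1+t^k)^{c_k}$ with $c_k\in\Z_{\ge0}$
\cite[Theorem 1.13]{GHKK}.
\end{enumerate}
\end{theorem}

The wall function of~\cite{GP} is $g_\gamma^m$. Define $\Omega(k\gamma)$ by
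$\log g_\gamma=\sum_{k\ge1}k\,\Omega(k\gamma)t^k$, so that
$\Omega(\gamma)=E_m(a,b)$. Suppose $0<t_0<1$ and $g_\gamma(t_0)<\infty$.
By Claim~2, $g_\gamma$ has no zero in $|t|\le t_0$, and
\begin{equation}\label{eq:logg}
 |\log g_\gamma(t)|\le\frac{2}{1-t_0}\,\frac{|t|}{t_0}\log g_\gamma(t_0)
 \qquad(|t|\le t_0).
\end{equation}

\subsection{Cuts}
\begin{definition}
A \emph{cut} is a symbol $r^+$ or $r^-$ with $r\in I$. We identify the two
symbols when $r$ is irrational. The walls \emph{below} the cut are those of
slope less than $r$, together with the wall of slope $r$ if the cut is $r^+$.
Let $\Theta_<$ and $\Theta_>$ be the ordered products of the walls below and
above the cut. The monomial $x^iy^j$ has \emph{degree} $i$ and
\emph{frequency} $\theta(i,j)=ri-j$. Define $A=(A_0,A_1,A_2,A_3)$ and
$P,\tP,Q,\tQ$ by
\begin{align*}
 A_0&=\Theta_>^{-1}(y^{-1/m})=y^{-1/m}\tP,&
 A_1&=\Theta_>^{-1}(x^{1/m})=x^{1/m}Q,\\
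 A_2&=\Theta_<(y^{1/m})=y^{1/m}P,&
 A_3&=\Theta_<(x^{-1/m})=x^{-1/m}\tQ.
\end{align*}
Put $X=A_1^m=xQ^m$ and $Y=A_2^m=yP^m$.
\end{definition}

Exchanging $x$ and $y$ replaces $r^\pm$ by $(1/r)^\mp$, exchanges $\Theta_<$ with
$\Theta_>^{-1}$, and exchanges $X$ with $Y$. We refer to this as the symmetry.

\begin{lemma}\label{lem:positive}
Let $h=(i,j)\in\frac1m\Z^2$ satisfy $i\ge0$ or $j\ge0$. The coefficients of
$\Theta_<(z^h)$ at frequencies $\le0$ are nonnegative. So are the coefficients
of $\Theta_>^{-1}(z^h)$ at frequencies $\ge0$.
\end{lemma}
\begin{proof}
Expand $\Theta_<(z^h)$ by applying the walls in order of increasing slope and
choosing one term at each wall. Let $(i(\mu),j(\mu))$ be the exponent reached
at slope $\mu\in[0,r]$. The function $\phi(\mu)=\mu\,i(\mu)-j(\mu)$ is
continuous, and it is convex because $i(\mu)$ is nondecreasing.
If $i\ge0$, it is nondecreasing. If $j\ge0$, then $\phi(0)\le0$.
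In either case $\phi(r)\le0$ forces $\phi\le0$ on $[0,r]$.
The wall $\gamma=(a,b)$ contributes a coefficient of
$g_\gamma^{-ma\phi(b/a)}$, which is then a nonnegative integer power of
$g_\gamma$. The second assertion follows by the symmetry.
\end{proof}

\begin{lemma}\label{lem:series}
The following hold for every cut.
\begin{enumerate}
\item The series $A_i$ have nonnegative coefficients, and
\begin{equation}\label{eq:system}
 P\tP=1+xQ^m,\qquad Q\tQ=1+yP^m.
\end{equation}
\item The frequencies of $P,\tP,Q,\tQ$ lie in $[0,r]$, $[r-m,0]$, $[-1,0]$,
$[0,mr-1]$, respectively.
\item Let $r=b/a$ be reduced, $\gamma=(a,b)$, $t=z^\gamma$, and $g=g_\gamma(t)$.
The frequency zero parts of $(P,\tP,Q,\tQ)$ are $(g^a,1,1,g^b)$ for $r^+$ and
$(1,g^a,g^b,1)$ for $r^-$. The parts at the other ends of the four intervals
are monomials times integer powers of $g$. Each part of fixed frequency is a
monomial times a power series that is algebraic over $\Q(t)$.
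\end{enumerate}
\end{lemma}
\begin{proof}
\prf{1} The identity $\Theta_>\Theta_<=T_{(1,0)}T_{(0,1)}$ gives
\begin{align*}
 A_0&=\Theta_<\bigl(y^{-1/m}(1+x(1+y)^m)\bigr),&
 A_1&=\Theta_<\bigl(x^{1/m}(1+y)\bigr),\\
 A_2&=\Theta_>^{-1}\bigl(y^{1/m}(1+x)\bigr),&
 A_3&=\Theta_>^{-1}\bigl(x^{-1/m}(1+y(1+x)^m)\bigr).
\end{align*}
Hence $A_0A_2=1+X$ and $A_1A_3=1+Y$, which is~\eqref{eq:system}.
Each $A_i$ now has one expression through $\Theta_<$ and one through
$\Theta_>^{-1}$. Lemma~\ref{lem:positive} applies to both.

\prf{2} By definition, $P$ and $\tQ$ have frequencies $\ge0$, while $Q$ and $\tP$
have frequencies $\le0$. The same holds for their inverses.
Thus $P=(1+xQ^m)/\tP$ has frequencies $\le r$, and $Q=(1+yP^m)/\tQ$ has
frequencies $\ge-1$. Solving~\eqref{eq:system} for $\tP$ and $\tQ$ gives the
other two bounds.

\prf{3} Only $T_\gamma$ contributes at frequency zero. Comparing extreme
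frequencies in~\eqref{eq:system} gives the other ends.
Now substitute $xs^b$ and $ys^{-a}$ for $x$ and $y$. The four series become
Laurent polynomials in $s$, two of which have constant term $1$.
Then~\eqref{eq:system} is a square polynomial system for the remaining
coefficients. At $x=y=0$ and $P=\tP=Q=\tQ=1$, its Jacobian matrix is the
identity. Hence the coefficients are algebraic over $\Q(x,y)$.
Each of them is a monomial times a series in $t$.
\end{proof}

\subsection{Coordinates and the Jacobian identity}
From here to the end of Section~\ref{sec:derivative}, slopes lie in a fixed
compact interval $J\subset I$. The positive constants $c$, $C$ and all implied
constants depend only on $m$ and $J$. Put
\[
 x=e^{\ell+r\sigma},\qquad y=e^{-\sigma},\qquad U=\log X,\qquad V=\log Y,
\]
so that $x^iy^j=e^{i\ell+\theta(i,j)\sigma}$. A dot denotes $\partial_\ell$, and
a prime denotes $\partial_\sigma$.

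By Lemma~\ref{lem:series}, the series $X$ and $Y$ have a common abscissa of
convergence $\ell_c$ in $\ell$, independent of $\sigma$. By~\eqref{eq:system},
$P$ and $\tP$ are dominated coefficientwise by $1+X$, and $Q$ and $\tQ$ by $1+Y$.
So $A$ is holomorphic for $\re\ell<\ell_c$ and $\sigma\in\C$.
The coefficients are nonnegative and the frequencies are bounded.
Therefore a bound for $X$, $Y$, or one of their $\ell$-derivatives at one
bounded real $\sigma$ also bounds its $\sigma$-derivatives on any fixed
vertical strip. We use this without further comment.

The series $\log P$ and $\log\tP$ have disjoint supports and sum to $\log(1+X)$.
Thus $Y$ is dominated by $y(1-X)^{-m}$, and likewise $X$ by $x(1-Y)^{-m}$.
The corresponding system of equations has a solution analytic at the origin.
By the method of majorants, $\ell_c\ge-C$.

Every wall preserves $d\log x\wedge d\log y$. Hence
\begin{equation}\label{eq:jacobian}
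 \dot VU'-\dot UV'=1.
\end{equation}
The map $A$ takes values in the affine surface
$\mathcal S=\{A_0A_2=1+A_1^m,\ A_1A_3=1+A_2^m\}$. The pairs $(A_1,A_2)$,
$(A_0,A_2)$, $(A_1,A_3)$ are local coordinates where $A_1A_2\ne0$, $A_2=0$,
$A_1=0$, respectively. So $\mathcal S$ is smooth, and
\[
 \omega=m^2\,\frac{dA_1\wedge dA_2}{A_1A_2}=m\,\frac{dA_0\wedge dA_2}{A_1^m}
 =m\,\frac{dA_1\wedge dA_3}{A_2^m}
\]
is a symplectic form on it. Identity~\eqref{eq:jacobian} says
$A^*\omega=d\sigma\wedge d\ell$. Consequently $A'\ne0$ for $\re\ell<\ell_c$.
Moreover,
\begin{equation}\label{eq:bracket}
 B_{ij}:=\dot A_iA_j'-\dot A_jA_i'
\end{equation}
is a Poisson bracket on $\mathcal S$ up to sign, hence a fixed polynomial in $A$.

\section{Rational slopes}\label{sec:rational}
In this section $r=b/a$ is reduced, and the cut is $r^+$ or $r^-$. Put
$s=e^{\sigma/a}$, $t=e^{a\ell}$, and $\ell_*=\min(\ell_c,0)$.
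For $\re\ell<\ell_*$, the series $g=g_\gamma(t)$ converges by
Lemma~\ref{lem:series}(3), and it does not vanish. Thus $X$ and $Y$ are Laurent
polynomials in $s$. The extreme exponents are exactly $b-ma$ and $b$ for $X$,
and $-a$ and $mb-a$ for $Y$. The series for $r^+$ are the images under
$T_\gamma$ of those for $r^-$, so
\begin{equation}\label{eq:shift}
 A^{r^+}(\ell,\sigma)=A^{r^-}(\ell,\sigma-ma\log g).
\end{equation}

\subsection{The two real branches}
For real $\ell$, the functions $U$ and $V$ are strictly convex in real $\sigma$
and tend to $\infty$ at both ends. Let $\sigma_X$ and $\sigma_Y$ be their
minimum points. At $\sigma_X$, identity~\eqref{eq:jacobian} gives $V'<0$.
Hence $\sigma_X<\sigma_Y$.
On $\sigma>\sigma_X$, we write $V$ as a function $V^+(U)$.
On $\sigma<\sigma_Y$, we write $U$ as a function $U^-(V)$.

\begin{lemma}\label{lem:branch}
Let $\ell_0<\ell_*$, and form $\sigma_X$ and $V^+$ at $\ell_0$.
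\begin{enumerate}
\item If $\re\ell=\ell_0$, $\re\sigma\ge\sigma_X$, and
$|X(\ell,\sigma)|=e^u>X(\ell_0,\sigma_X)$, then $|Y(\ell,\sigma)|\le e^{V^+(u)}$.
\item The function $V^+(u)-m\log(1+e^u)$ is convex.
\end{enumerate}
The symmetric statements hold for $U^-$ and $\re\sigma\le\sigma_Y$.
\end{lemma}
\begin{proof}
\prf{1} Let $|X_0|=e^u$. On the circle $\re\sigma=\sigma_X$ we have $|X|<|X_0|$.
So $X=X_0$ has $b$ roots $s_1,\dots,s_b$ outside this circle. By continuity, we
may assume that the roots are simple, both at $(\ell,X_0)$ and at
$(\ell_0,e^u)$. For integers $j\ge0$ and $k\ge1$, put
\[
 S_{j,k}=\sum_{i=1}^b w_i\,Y(s_i)^js_i^{-k},\qquad
 w_i=\frac{X_0}{(s\partial_sX)(s_i)}\ne0.
\]
Integrate $XY^js^{-k-1}/(X-X_0)$ over the circle and over a large circle.
Expanding in geometric series gives
\[
 S_{j,k}=\sum_{p\in\Z}X_0^{-p}\,[s^k]X^pY^j=(1+X_0)^{mj}S^\circ_{j,k},
 \qquad
 S^\circ_{j,k}=\sum_{p\in\Z}X_0^{-p}\,[s^k]\Theta_>^{-1}(x^py^j).
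\]
Here negative powers of $X$ are expanded at $s=\infty$. This agrees with their
formal expansion, whose coefficients converge since $g\ne0$. The second
equality uses $X=\Theta_>^{-1}(x)$ and $Y=(1+X)^m\Theta_>^{-1}(y)$.
By Lemma~\ref{lem:positive}, $S^\circ_{j,k}$ has nonnegative coefficients as a
series in $e^\ell$ and $X_0^{-1}$. It is dominated by $S_{j,k}$, so it
converges. In particular,
$|S_{j,k}(\ell,X_0)|\le S_{j,k}(\ell_0,e^u)$.

The matrix $(s_i^{-k})_{1\le i,k\le b}$ is invertible. Therefore
\begin{equation}\label{eq:growth}
 M:=\max_i|Y(s_i)|=\lim_{j\to\infty}\Bigl(\sum_{k=1}^b|S_{j,k}|\Bigr)^{1/j},
\end{equation}
and $M(\ell,X_0)\le M(\ell_0,e^u)$.

It remains to compute $M$ at the real point. Let $\mathcal I$ be the set of
indices attaining the maximum. Along a subsequence of $j$, we have
$(Y(s_i)/M)^j\to\zeta_i\ne0$ for $i\in\mathcal I$. Hence
$\sum_{i\in\mathcal I}w_i\zeta_is_i^{-k}\ge0$ for all $k\ge1$.
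The generating function of this sequence has poles exactly at the $s_i$ with
$i\in\mathcal I$. By Pringsheim's theorem, one of them is positive.
There is only one positive root outside the circle. Thus
$M(\ell_0,e^u)=e^{V^+(u)}$.

\prf{2} By~\eqref{eq:growth}, the function is the limit of the convex functions
$j^{-1}\log\sum_{k=1}^bS^\circ_{j,k}(\ell_0,e^u)$, except at finitely many $u$.
\end{proof}

\subsection{The cusp}
At $\sigma=\sigma_X(\ell)$, define
\[
 N=U'',\qquad W=-V',\qquad D=U''V'''-V''U'''.
\]
Identity~\eqref{eq:jacobian} and its first two $\sigma$-derivatives read there
\begin{equation}\label{eq:three}
\begin{gathered}
 \dot UW=1,\qquad \dot VN=\dot UV''-\dot U'W,\\
 2\dot V'N+\dot VU'''=2\dot U'V''+\dot UV'''-\dot U''W.
\end{gathered}
\end{equation}
Since $\dot\sigma_X=-\dot U'/N$, we have $dW/d\ell=-\dot V'+V''\dot U'/N$ and
$dN/d\ell=\dot U''-U'''\dot U'/N$. Substituting~\eqref{eq:three} gives
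$2N\,dW/d\ell-W\,dN/d\ell=-D/(NW)$. That is,
\begin{equation}\label{eq:ode}
 \frac{d}{d\ell}\,\frac{W^2}{N}=-\frac{D}{N^3}.
\end{equation}

\begin{proposition}\label{prop:cusp}
The following hold.
\begin{enumerate}
\item We have $-C\le\ell_c\le-c$. For $\ell_c-1\le\ell\le\ell_c$, the series
converge, and $\sigma_X$ and the values of $U$ and $V$ at $\sigma_X$ are bounded.
\item At $\ell=\ell_c$, the points $\sigma_X$ and $\sigma_Y$ have a common value
$\sigma_c$. We denote the point $(x,y)$ with coordinates $(\ell_c,\sigma_c)$ by
$z_c$.
\item The values of $U''$, $V''$, and $D$ at $z_c$ lie in $[c,C]$.
We denote the last one by $D_c$.
\item For $0<\delta\le c$, we have $W(\ell_c-\delta)\asymp\delta^{1/2}$.
The coefficients $Z_h$ of each $Z\in\{X,Y,P,\tP,Q,\tQ\}$ satisfy
\begin{equation}\label{eq:tail}
 \sum_{\deg h\ge n}Z_hz_c^h\le Cn^{-1/2}\qquad(n\ge1).
\end{equation}
\end{enumerate}
\end{proposition}
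\begin{proof}
\prf{1} Let $\ell<\ell_*$. By Lemma~\ref{lem:series}(3), as $\sigma\to\infty$,
\[
 U+rV-mr\log(1+X)=\ell+m\log Q-mr\log\tP\longrightarrow\ell.
\]
On the branch $\sigma>\sigma_X$, the left side is convex in $U$ by
Lemma~\ref{lem:branch}(2). So it is at least its limit. Together with the
symmetric statement, this gives at $\sigma=\sigma_X$
\[
 \ell\le U+rV-mr\log(1+X),\qquad \ell\le U+rV-m\log(1+Y).
\]
Since $r\in I$, there is $\nu\in(0,1)$ with $\nu mr>1$ and $(1-\nu)m>r$.
The margins can be taken uniform on $J$. Averaging the two inequalities gives
\[
 \ell\le\bigl[U-\nu mr\log(1+e^U)\bigr]+\bigl[rV-(1-\nu)m\log(1+e^V)\bigr]
 \le-c\,(1+|U|+|V|).
\]
Hence $\ell_c=\ell_*\le-c$. For $\ell\ge\ell_c-1$, this bounds $U$ and $V$.
It also bounds $\sigma_X$, since $x\le X$ and $y\le Y$.
Monotone convergence gives the assertion at $\ell_c$.

\prf{2} Suppose $\sigma_X<\sigma_Y$ at $\ell_c$. Then $Y'(\sigma_X)$ and
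$X'(\sigma_Y)$ stay away from zero as $\ell\uparrow\ell_c$.
Apply $\partial_\ell^{k-1}$ to $\dot YX'-\dot XY'=XY$ and evaluate at $\sigma_X$.
This expresses $Y'\,\partial_\ell^kX$ through derivatives of order less than $k$
in $\ell$. Evaluating at $\sigma_Y$ does the same for $X'\,\partial_\ell^kY$.
By induction, all $\ell$-derivatives of the finitely many coefficients of $X$
and $Y$ in $s$ are bounded as $\ell\uparrow\ell_c$. These coefficients are
algebraic, so their Puiseux expansions at $\ell_c$ have no fractional terms.
By Pringsheim's theorem they converge beyond $\ell_c$, a contradiction.

\prf{3} The number $U''$ is the variance of the frequency among the terms of
$X$, and these terms include $x$ and $mxy$. So $U''\ge c$ near $\sigma_c$, and
likewise $V''\ge c$. The upper bounds follow from Claim~1.

Put $\kappa=U'V''-V'U''$ at $\ell=\ell_c$. Letting $\ell_0\uparrow\ell_c$ in
Lemma~\ref{lem:branch}(2) gives
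\[
 \frac{\kappa}{U'^3}\ge\frac{mX}{(1+X)^2}\quad(\sigma>\sigma_c),\qquad
 \frac{\kappa}{|V'|^3}\ge\frac{mY}{(1+Y)^2}\quad(\sigma<\sigma_c).
\]
Thus $\kappa(\sigma_c\pm u)\ge cu^3$ for $0<u\le1$. Taylor's formula gives
\[
 2cu^3\le\kappa(\sigma_c+u)+\kappa(\sigma_c-u)\le D_cu^2+Cu^4.
\]
A small fixed $u$ bounds $D_c$ from below.

\prf{4} Let $M(\ell)=U(\ell,\sigma_X(\ell))$, so that $dM/d\ell=\dot U=1/W$.
Positivity gives $|\dot U'|\le C\dot U$, and then~\eqref{eq:three} gives
$\dot V\le C\dot U$. Hence $|dD/d\ell|\le C\,dM/d\ell$.
So $D\asymp1$ as long as $M(\ell_c)-M(\ell)$ is less than a small constant.
In that range, \eqref{eq:ode} and $W(\ell_c)=0$ give $W\asymp\delta^{1/2}$ with
$\delta=\ell_c-\ell$. Integration gives $M(\ell_c)-M(\ell)\asymp\delta^{1/2}$.
By continuity, the range contains $0<\delta\le c$.

Therefore $\dot X$ and $\dot Y$ are $O(\delta^{-1/2})$. Taking $\delta\asymp1/n$
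gives $\sum_{\deg h\le n}(\deg h)Z_hz_c^h\le Cn^{1/2}$ for $Z=X,Y$.
A dyadic summation gives~\eqref{eq:tail}. The other four series are dominated
by $1+X$ and $1+Y$.
\end{proof}

We write $\xi=\ell-\ell_c$ from now on. For $-1\le\re\xi\le0$ and $\sigma$ in a
fixed vertical strip, \eqref{eq:tail} gives
\begin{equation}\label{eq:holder}
 |\dot A|\le C|\re\xi|^{-1/2},\qquad
 |A(\ell_1,\sigma)-A(\ell_2,\sigma)|\le C|\ell_1-\ell_2|^{1/2}.
\end{equation}
By~\eqref{eq:shift}, the cuts $r^+$ and $r^-$ have the same $\ell_c$ and $D_c$,
and
\begin{equation}\label{eq:jump}
 \sigma_c(r^+)-\sigma_c(r^-)=ma\log g_\gamma(t_c),\qquad t_c=e^{a\ell_c}.
\end{equation}

\section{Irrational slopes and uniqueness of the cusp}\label{sec:unique}
\subsection{Limits of cuts}
We order the cuts by slope, with $r^-<r^+$ for rational $r$, and use the order
topology. The cuts over $J$ form a sequentially compact space. Rational cuts
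are dense in it. Each coefficient of $A$ involves finitely many walls, so it
is a locally constant function of the cut.

\begin{lemma}\label{lem:limits}
Proposition~\ref{prop:cusp} and~\eqref{eq:holder} hold for every cut.
The numbers $\ell_c$, $\sigma_c$, $D_c$ depend continuously on the cut.
So does $A(\ell_c+\xi,\sigma)$, locally uniformly on $\re\xi\le0$.
In particular, $\ell_c(r)$ and $D(r):=D_c$ are continuous functions of $r$.
\end{lemma}
\begin{proof}
Let rational cuts $\rho_k$ converge to a cut $\rho$. Pass to a subsequence along
which $(\ell_c,\sigma_c)$ has a limit $(\ell_\infty,\sigma_\infty)$.
By~\eqref{eq:tail}, the series $A^\rho$ converges at $\ell_\infty$, and
$A^{\rho_k}(\ell_c+\xi,\sigma)\to A^\rho(\ell_\infty+\xi,\sigma)$ locally
uniformly on $\re\xi\le0$. So $U'=V'=0$ at $(\ell_\infty,\sigma_\infty)$.
By~\eqref{eq:jacobian}, $A^\rho$ cannot converge beyond $\ell_\infty$.
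Thus $\ell_\infty=\ell_c(\rho)$, and $\sigma_\infty$ is the minimum point of $U$.
The limit is therefore independent of the subsequence. This proves continuity,
and the estimates pass to the limit.
\end{proof}

\begin{lemma}\label{lem:ends}
There is a constant $R>\sup|\sigma_c|+1$ such that, for every cut and
$\re\ell\le\ell_c$,
\[
 |Q|\ge c,\ \ |U'-r|\le\tfrac r2\quad(\re\sigma\ge R),\qquad
 |P|\ge c,\ \ |V'+1|\le\tfrac12\quad(\re\sigma\le-R).
\]
\end{lemma}
\begin{proof}
Take cuts $\rho_k\to\rho$ and points $z_k$ with $\re\ell\le\ell_c(\rho_k)$ and
$\re\sigma\to\infty$. Each term of $Q$ at $z_k$ is bounded by its value at
$z_c$. It tends to zero if its limiting frequency is negative.
By~\eqref{eq:tail} and Lemma~\ref{lem:series}(3), we get $Q'(z_k)\to0$.
Along a subsequence, $Q(z_k)$ tends to $1$ or to $g_\gamma(t)^b$ with
$|t|\le t_c<1$. This limit is nonzero. Since $U'=r+mQ'/Q$, the first assertion
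follows by compactness. The second is proved in the same way.
\end{proof}

\subsection{Double points}
\begin{lemma}\label{lem:nodes}
Let $r=b/a$ be reduced. For all $\ell$ in the half-plane $\re\ell<\ell_c$
outside a discrete set, the following holds.
Put $\ell_0=\re\ell$, and let $\sigma_X(\ell_0)<\sigma_0<\sigma_Y(\ell_0)$.
Suppose $A(\ell,\sigma_1)=A(\ell,\sigma_2)$ and $e^{\sigma_1/a}\ne e^{\sigma_2/a}$.
Then $\sigma_0$ lies between $\re\sigma_1$ and $\re\sigma_2$, and
\[
 |X(\ell,\sigma_1)|>X(\ell_0,\sigma_0),\qquad
 |Y(\ell,\sigma_1)|>Y(\ell_0,\sigma_0).
\]
\end{lemma}
\begin{proof}
Consider the rational curve $s\mapsto(X,Y)$. The pole orders of $(X,Y)$ are
$(b,mb-a)$ at $s=\infty$ and $(ma-b,a)$ at $s=0$. At each of the $b$ zeros of
$P$, we have $X=-1$, and $Y$ vanishes to order $m$. The $a$ zeros of $Q$ behave
symmetrically. The vector $(b,mb-a)$ is primitive, and its direction occurs
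only at $s=\infty$. So the parametrization is birational onto its image, and
the Newton polygon of the image has vertices
\[
 (0,0),\qquad(mb,0),\qquad(mb-a,ma-b),\qquad(0,ma).
\]
Let $\mathcal C$ be the closure of the image in the toric surface of this
polygon. It avoids the torus fixed points. Its arithmetic genus is the number
of interior lattice points~\cite{Kh}, which by Pick's formula is
\begin{equation}\label{eq:genus}
 m\Delta+m\tbinom a2+m\tbinom b2.
\end{equation}
As $\mathcal C$ is rational, this is the sum of its delta invariants.
It therefore bounds the sum of the intersection numbers over all pairs of
distinct branches through a common point. We exhibit pairs that exhaust it.

First, consider the boundary. As $\re\ell\to-\infty$ with $x$ fixed,
$P\to1+x$ and $\tP\to1$. So, for $\ell$ outside a discrete set, the zeros of $P$
are simple and are not zeros of $\tP$. They give $b$ smooth branches
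$Y=(1+X)^m/A_0^m$ through $(-1,0)$. Two such branches meet with multiplicity at
least $m$, and with larger multiplicity if $A_0^m$ takes the same value on both.
These pairs contribute at least $m\binom b2$. Symmetrically, the pairs through
$(0,-1)$ contribute at least $m\binom a2$.

Second, consider a bidisc at infinity. At $(\ell_0,\sigma_0)$ we have $V'<0<U'$.
Let $(u,v)$ be the value of $(U,V)$ there plus $(\varepsilon,\varepsilon)$, with
$\varepsilon>0$ small. Then $V^+(u)<v$ and $U^-(v)<u$. Put
\[
 \mathbb D=\{|X|>e^u,\ |Y|>e^v\}\subset\mathbb P^1\times\mathbb P^1.
\]
The circle $\re\sigma=\sigma_0$ maps outside $\overline{\mathbb D}$.
Let $\mathcal C_+$ and $\mathcal C_-$ be the parts in $\mathbb D$ of the images of
its exterior and interior.

By Lemma~\ref{lem:branch}(1), the closure of $\mathcal C_+$ does not meet
$|X|=e^u$. So $\mathcal C_+$ is proper over the $Y$-disc. Its degree is the pole
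order $mb-a$. Symmetrically, the closure of $\mathcal C_-$ does not meet
$|Y|=e^v$, and $\mathcal C_-$ has degree $ma-b$ over the $X$-disc.
By Rouch\'e's theorem in two variables, their intersection number in
$\mathbb D$ is $(mb-a)(ma-b)=m\Delta+ab$.
At $(\infty,\infty)$, the two branches have orders $(b,mb-a)$ and $(ma-b,a)$.
They meet with multiplicity $\min(ab,m\Delta+ab)=ab$. So the intersections of
$\mathcal C_+$ and $\mathcal C_-$ in $(\C^*)^2$ contribute exactly $m\Delta$.

This exhausts~\eqref{eq:genus}. Hence $A_0^m$ separates the branches through
$(-1,0)$, and $A_3^m$ separates those through $(0,-1)$. Every other pair of
branches through a common point is a pair of $\mathcal C_+$ and $\mathcal C_-$.
\end{proof}

\begin{proposition}\label{prop:unique}
For each $\varepsilon>0$ there is $c_\varepsilon>0$ with the following property.
For every rational cut over $J$, we have $|A'|\ge c_\varepsilon$ whenever
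\[
 -1\le\re\xi\le0,\qquad|\re\sigma|\le R+1,\qquad|(x,y)-z_c|\ge\varepsilon.
\]
\end{proposition}
\begin{proof}
Suppose not. By Lemma~\ref{lem:limits}, there are rational cuts $\rho_k\to\rho$
and points $(\ell_k,\sigma_k)\to(\ell^*,\sigma^*)$ such that
$A'(\ell^*,\sigma^*)=0$ for the cut $\rho$, while the corresponding point $z^*$
is not $z_c$. By~\eqref{eq:jacobian}, $\re\ell^*=\ell_c$.

First, we show that the tangent direction of the limit curve has nonzero
derivative at $\sigma^*$. Choose Darboux coordinates $(p,q)$ on $\mathcal S$
near $A(\ell^*,\sigma^*)$. Let $p_\delta(\sigma)$ and $q_\delta(\sigma)$ be their
values at $A(\ell^*-\delta,\sigma)$, for $\sigma$ in a small disc about
$\sigma^*$. We have $\dot pq'-\dot qp'=1$.
The limit curve is nonconstant by Lemma~\ref{lem:ends}. After replacing $(p,q)$
by $(q,-p)$ if necessary, $w=q_0'/p_0'$ is holomorphic on the disc. Put
$f=(q_\delta-q_0)-w\,(p_\delta-p_0)$. Then
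\begin{equation}\label{eq:gauss}
 1=\dot p\,\bigl(f'+w'\,(p_\delta-p_0)\bigr)-\dot f\,p_\delta'.
\end{equation}
By~\eqref{eq:holder}, $\dot p=O(\delta^{-1/2})$, and $f'$ and $p_\delta-p_0$ are
$O(\delta^{1/2})$. On a small circle where $p_0'\ne0$, equation~\eqref{eq:gauss}
gives $\dot f=O(1)$. The maximum principle extends this to the interior.
Hence $f=O(\delta)$ and $f'(\sigma^*)=O(\delta)$.
Also, $p_\delta'(\sigma^*)=O(\delta^{1/2})$. If $w'(\sigma^*)=0$, the right side
of~\eqref{eq:gauss} at $\sigma^*$ would tend to zero. So $w'(\sigma^*)\ne0$.

Second, we find double points on the approximating curves.
The holomorphic equations
\[
 \frac{p_0(\sigma_1)-p_0(\sigma_2)}{\sigma_1-\sigma_2}
 =\frac{q_0(\sigma_1)-q_0(\sigma_2)}{\sigma_1-\sigma_2}=0
\]
have the solution $(\sigma^*,\sigma^*)$, and it is isolated.
Indeed, along a curve of solutions we would have $w(\sigma_1)=w(\sigma_2)$.
This gives $\sigma_1=\sigma_2$ and then $p_0'\equiv0$, which is false.
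Move $\ell_k$ by $o(1)$ so that $\re\ell_k<\ell_c(\rho_k)$ and
Lemma~\ref{lem:nodes} applies. Isolated zeros persist under uniform convergence.
So the same equations for the curve $A^{\rho_k}(\ell_k,\cdot)$ have solutions
$(\sigma_1,\sigma_2)\to(\sigma^*,\sigma^*)$. This curve has $A'\ne0$, so
$\sigma_1\ne\sigma_2$.

Apply Lemma~\ref{lem:nodes}. Its point $\sigma_0$ tends to $\sigma_c$. Hence
$\re\sigma^*=\sigma_c$, $|X(z^*)|\ge X(z_c)$, and $|Y(z^*)|\ge Y(z_c)$.
The coordinates of $z^*$ now have the same moduli as those of $z_c$.
So all terms of $X$ have the same argument at $z^*$, and so do all terms of $Y$.
The series $X$ contains $x$ and $xy$, and $Y$ contains $y$ and $xy$.
Thus both coordinates of $z^*$ are positive, and $z^*=z_c$.
This is a contradiction.
\end{proof}

\section{A uniform coefficient estimate}\label{sec:coeff}
In this section $r=b/a$ is reduced, and the cut is $r^+$. Put
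\[
 \eta_X=\dot U/U'=\dot A_1/A_1',\qquad \eta_Y=\dot V/V'=\dot A_2/A_2'.
\]
By Lemma~\ref{lem:ends}, these are holomorphic for $\re\ell<\ell_c$ on the regions
$\re\sigma\ge R$ and $\re\sigma\le-R$, respectively. The regions contain points
where $Q-1$ and $P-1$, respectively, are small term by term. So their Laurent
expansions in $x,y$ are the formal ones.
The series $\eta_X$ has frequencies $\le0$, with frequency zero part $1/r$.
The series $\eta_Y$ has frequencies $\ge0$, with frequency zero part
$-ma\,\partial_\ell\log g$. Let $d_h$ be the coefficient of $z^h$ in the formal
series $\eta_X-\eta_Y$. Then
\begin{equation}\label{eq:dh}
 d_{k\gamma}=m\,(ka)^2\,\Omega(k\gamma)\qquad(k\ge1).
\end{equation}

\subsection{A residue formula}
By Proposition~\ref{prop:cusp}(3) and~\eqref{eq:holder}, there are constants
$\varepsilon_1,\varepsilon_2\in(0,1)$ with the following property.
For $|\xi|\le2\varepsilon_2$ and $\re\xi\le0$, the functions $X$ and $Y$ are
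bounded away from zero on the disc $|\sigma-\sigma_c|\le\varepsilon_1$, and $U'$
has exactly one zero $\sigma_X(\xi)$ there. This zero is simple and satisfies
$|\sigma_X-\sigma_c|<\varepsilon_1/4$. On the annulus
$\varepsilon_1/2\le|\sigma-\sigma_c|\le\varepsilon_1$ we have $|U'|\ge c$.

Equations~\eqref{eq:three} and~\eqref{eq:ode} hold at this complex zero.
The residue of $\eta_X$ there is $\beta(\xi)=1/(NW)$. Put
\[
 \Gamma(\xi)=1+\sup\bigl\{|\dot A(\ell_c+\xi,\sigma)|:
 |\re\sigma|\le R+2,\ |\im\sigma|\le\pi+1\bigr\}.
\]
Then $d\sigma_X/d\xi$ and $dN/d\xi$ are $O(\Gamma)$. By~\eqref{eq:holder},
$N$ and $D$ differ from their values at $z_c$ by $O(|\xi|^{1/2})$.
Integrating~\eqref{eq:ode} from $\xi=0$ gives
\[
 (NW)^2=-D_c\,\xi\,\bigl(1+O(|\xi|^{1/2})\bigr),\qquad
 \frac{d}{d\xi}(NW)^2=-D_c+O\bigl(|\xi|^{1/2}+|\xi|\,\Gamma\bigr).
\]
We take $\varepsilon_2$ so small that the first error is less than $1/2$.
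With $\beta_0=(-D_c\xi)^{-1/2}$, it follows that
\begin{equation}\label{eq:beta}
 \beta-\beta_0=O(1),\qquad
 \frac{d}{d\xi}(\beta-\beta_0)=O\bigl(|\xi|^{-1}+|\xi|^{-1/2}\,\Gamma\bigr).
\end{equation}

Fix $0<\delta\le\varepsilon_2$ and write $\xi=-\delta+i\tau$.
Let $\mathcal M\subset(\C^*)^2$ be the set where $\re\xi=-\delta$ and
$|\re\sigma|\le R+1$. It is parametrized by $\sigma$ and $\tau$ with
$|\im\sigma|\le\pi$ and $|\tau|\le\pi$. Fix a smooth function $\chi(\tau)$ that
is supported in $|\tau|\le\varepsilon_2$ and equals $1$ for
$|\tau|\le\varepsilon_2/2$.

\begin{lemma}\label{lem:residue}
There is a smooth function $\varphi$ on $\mathcal M$ with $|\varphi|\le C$ and
$|\partial_\tau\varphi|\le C\Gamma$ such that, for every $h=(n,j)\in\Z^2$ of
frequency $\theta$,
\begin{equation}\label{eq:residue}
 d_hz_c^h=\frac1{2\pi}\int\chi\,\beta\,
 e^{-n\xi-\theta(\sigma_X-\sigma_c)}\,d\tau
 +\int_{\mathcal M}\varphi\,e^{-n\xi-\theta(\sigma-\sigma_c)}.
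\end{equation}
The measure on $\mathcal M$ is $d\re\sigma\,d\im\sigma\,d\tau$.
\end{lemma}
\begin{proof}
We interpolate between $\eta_X$ and $\eta_Y$ through the function
$\eta_0=|A'|^{-2}\sum_i\overline{A_i'}\,\dot A_i$, which is single-valued on
$\mathcal M$. Write $\bar\partial=\partial/\partial\bar\sigma$.
With the polynomials $B_{ij}$ of~\eqref{eq:bracket}, we have
\begin{equation}\label{eq:tame}
 \frac{\dot A_i}{A_i'}-\eta_0=\frac{\sum_j\overline{A_j'}\,B_{ij}}{A_i'\,|A'|^2},
 \qquad
 \bar\partial\eta_0=\frac{\sum_{i,j}\overline{A_i''}\,\overline{A_j'}\,B_{ij}}{|A'|^4}.
\end{equation}
The right sides contain no $\ell$-derivatives.

Let $\chi_\pm$ be smooth functions of $\re\sigma$ that vanish for
$\pm\re\sigma\le R$ and equal $1$ for $\pm\re\sigma\ge R+\frac12$.
Let $\chi_0=\chi(\tau)\chi_1(\sigma)$, where $\chi_1$ is supported in
$|\sigma-\sigma_c|\le\varepsilon_1$ and equals $1$ on the disc of half that
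radius. Put
\[
 \eta=(\chi_++\chi_0)\,\eta_X+\chi_-\,\eta_Y+(1-\chi_+-\chi_--\chi_0)\,\eta_0.
\]
For each $\tau$, the distribution $\bar\partial\eta$ is the sum of a point mass
$\pi\chi\beta$ at $\sigma_X$ and the smooth function
\[
 2\pi^2\varphi:=\bar\partial(\chi_++\chi_0)\,(\eta_X-\eta_0)
 +\bar\partial\chi_-\,(\eta_Y-\eta_0)
 +(1-\chi_+-\chi_--\chi_0)\,\bar\partial\eta_0.
\]
The denominators in~\eqref{eq:tame} are bounded away from zero on the supports
of these terms. This follows from Lemma~\ref{lem:ends},
Proposition~\ref{prop:unique}, and the choice of $\varepsilon_1,\varepsilon_2$.
The chain rule and Cauchy's estimates give the bounds for $\varphi$.

Finally, $d_h$ is the mean of $z^{-h}\eta$ over the torus $\re\sigma=R+1$ minus
its mean over the torus $\re\sigma=-R-1$. By Stokes' theorem,
$d_h=(2\pi^2)^{-1}\int_{\mathcal M}z^{-h}\,\bar\partial\eta$.
\end{proof}

\subsection{The main term}
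\begin{proposition}\label{prop:coeff}
For all positive integers $n,j$ with $r=j/n\in J$, coprime or not,
\[
 \Omega(n,j)=\frac{e^{-n\ell_c(r)}}{m\sqrt{\pi D(r)}\;n^{5/2}}
 \Bigl(1+O\bigl(n^{-1/2}\log(2n)\bigr)\Bigr).
\]
\end{proposition}
\begin{proof}
First, we bound $d_h$ for all $h$ of degree $n\ge0$ and frequency
$|\theta|\le m^2$. For bounded $n$, formula~\eqref{eq:residue} with
$\delta=\varepsilon_2$ gives $d_hz_c^h=O(1)$. For large $n$, take $\delta=1/n$ and
integrate by parts once in $\tau$. By~\eqref{eq:holder}, $\Gamma\le Cn^{1/2}$.
So the second integral is $O(n^{-1/2})$. By~\eqref{eq:beta}, the first is at
most
\[
 \frac Cn\int_{|\tau|\le\varepsilon_2}
 \bigl(|\xi|^{-3/2}+n^{1/2}|\xi|^{-1/2}\bigr)\,d\tau\le Cn^{-1/2}.
\]
Thus $|d_h|z_c^h\le C(1+n)^{-1/2}$. The same bound then holds for the
coefficients of $\eta_X$ and $\eta_Y$ at these frequencies.

Second, we bound $\Gamma$ in mean square. Take the coefficient of a monomial
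$z^h$ of degree $n\ge1$ in $\dot X=\eta_XX'$. Only frequencies in $[-m,0]$ of
$\eta_X$ contribute. Splitting the sum at degree $n/2$ and
using~\eqref{eq:tail}, we obtain
\[
 nX_hz_c^h\le Cn^{-1/2}\sum_{\deg h'\le n/2}X_{h'}z_c^{h'}
 +C\sum_{\deg h'>n/2}X_{h'}z_c^{h'}\le Cn^{-1/2}.
\]
The identity $\dot Y=\eta_YY'$ gives the same bound for $Y$, and domination
gives it for $P,\tP,Q,\tQ$. Each degree carries boundedly many monomials.
By Parseval's identity, $\int_{-\pi}^\pi|\dot A|^2d\tau\le C\log(2/\delta)$
for each $\sigma$ in a fixed vertical strip. Subharmonicity in $\sigma$ gives
\begin{equation}\label{eq:L2}
 \int_{-\pi}^\pi\Gamma^2\,d\tau\le C\log(2/\delta).
\end{equation}

Third, let $h=(n,j)$ have slope $r$, so that $\theta=0$. We may assume that $n$
is large. Take $\delta=1/n$ in~\eqref{eq:residue}, and write
$\beta=\beta_0+(\beta-\beta_0)$. Laplace inversion gives
\[
 \frac1{2\pi}\int\chi\,\beta_0\,e^{-n\xi}\,d\tau=(\pi D_cn)^{-1/2}+O(1/n),
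\]
where the part with $1-\chi$ is estimated by integration by parts.
We also integrate the remaining terms by parts. By~\eqref{eq:beta},
\eqref{eq:L2}, and the Cauchy--Schwarz inequality, they are at most
\[
 \frac Cn\int_{-\pi}^\pi\bigl(|\xi|^{-1}+|\xi|^{-1/2}\,\Gamma+\Gamma\bigr)\,d\tau
 \le\frac{C\log n}{n}.
\]
Since $z_c^h=e^{n\ell_c}$, equation~\eqref{eq:dh} completes the proof.
\end{proof}

\section{The derivative of the growth rate}\label{sec:derivative}
\begin{proposition}\label{prop:derivative}
For $r_1<r_2$ in the interior of $J$, we have
\[
 \ell_c(r_2)-\ell_c(r_1)=-\int_{r_1}^{r_2}\sigma_c(r^+)\,dr.
\]
\end{proposition}
\begin{proof}
First, we locate the real node near the cusp. Put
$\sigma_{1,2}=\sigma_0\mp\sqrt w$. The divided differences of $U$ and $V$ at
$\sigma_1,\sigma_2$ are holomorphic in $(\sigma_0,w)$ and equal
\[
 U'(\sigma_0)+\tfrac w6U'''(\sigma_0)+O(w^2),\qquad
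 V'(\sigma_0)+\tfrac w6V'''(\sigma_0)+O(w^2).
\]
At $\ell=\ell_c$, they vanish at $(\sigma_c,0)$ with Jacobian determinant $D_c/6$.
So, for small $\delta=\ell_c-\ell>0$, they have a unique nearby zero.
It depends smoothly on the pair of functions $(U,V)$.
At $(\sigma_X,0)$ the divided differences equal $0$ and $-W$. Hence the zero
satisfies
\[
 w=6NW/D+O(W^2)\asymp\delta^{1/2},\qquad\sigma_0=\sigma_c+O(\delta^{1/2}),
\]
uniformly in the cut.

Let $\mathcal A=\int_{\sigma_1}^{\sigma_2}UV'\,d\sigma$ be the area of the loop.
Vary the curve by $e(\sigma)\,(\dot U,\dot V)$. The boundary terms cancel,
because the loop stays closed. By~\eqref{eq:jacobian}, the first variation of
$\mathcal A$ is
\begin{equation}\label{eq:variation}
 -\int_{\sigma_1}^{\sigma_2}e(\sigma)\,d\sigma.
\end{equation}
In particular $\dot{\mathcal A}=-2\sqrt w$, and $\mathcal A\asymp\delta^{5/4}$.
For small $\alpha>0$, let $L_\alpha(r)$ be the value of $\ell$ at which
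$\mathcal A=\alpha$. By~\eqref{eq:shift}, it is the same for $r^+$ and $r^-$.
By Lemma~\ref{lem:limits}, it is continuous in $r$.
It tends to $\ell_c(r)$ uniformly as $\alpha\to0$.

Second, we compare the cuts $r^+$ and $(r+\varepsilon)^+$ as
$\varepsilon\downarrow0$, with $r$ and $\alpha$ fixed. Formally,
$A^{(r+\varepsilon)^+}=A^{r^+}\circ\psi$. Here $\psi$ is the composite of the maps
\[
 (x,y)\longmapsto(xg_\gamma^{-mb},yg_\gamma^{ma}),\qquad
 \gamma=(a,b),\quad r<b/a\le r+\varepsilon.
\]
Consider a polydisc $|x|\le x_0$, $|y|\le y_0$ with
$\log x_0+r\log y_0<\ell_c(r)$. By~\eqref{eq:logg}, \eqref{eq:jump}, and
continuity of $\ell_c$, there is $\kappa>0$ such that
$ma|\log g_\gamma|\le Ce^{-\kappa a}$ on this polydisc for all these walls.
The sum of these bounds tends to zero with $\varepsilon$.
So the composite converges on any smaller polydisc, and the formal identity
holds there. The map $\psi$ changes $\log y$ by $o(1)$. Each wall changes
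$\log x+r\log y$ by $ma(r-b/a)\log g_\gamma$, so $\psi$ changes it by
$o(\varepsilon)$.

Fix a real number $\nu$, and consider the curve of the cut $(r+\varepsilon)^+$ at
the level $L_\alpha(r)+\nu\varepsilon$. In the coordinates of slope $r$, its
parameter points satisfy $\ell=L_\alpha(r)+\varepsilon(\nu+\sigma)$.
After a reparametrization, the curve is therefore
\[
 \sigma\longmapsto
 A^{r^+}\bigl(L_\alpha(r)+\varepsilon(\nu+\sigma)+o(\varepsilon),\ \sigma\bigr),
\]
uniformly on a complex disc about $\sigma_c$. By~\eqref{eq:variation}, its loop
has area $\alpha-2\sqrt w\,(\nu+\sigma_0)\varepsilon+o(\varepsilon)$.
The area decreases with the level. So $L_\alpha$ has right derivative
$-\sigma_0=-\sigma_c(r^+)+O(\alpha^{2/5})$ at every point.

A continuous function with a bounded right derivative is the integral of that
derivative. Letting $\alpha\to0$ proves the proposition.
\end{proof}

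\section{Reflection, the main theorems, and the central value}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:coeff} and continuity of $\ell_c$ give $F_m=-\ell_c$ on $I$.
Define $G_m$ by~\eqref{eq:answer}. It is positive and continuous by
Lemma~\ref{lem:limits}. Since $\Delta=a^2(mr-1-r^2)$ for $r=b/a$,
Proposition~\ref{prop:coeff} proves~\eqref{eq:main} for slopes in any compact
subinterval of $I$.

The maps $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(a,ma-b)$ preserve coprimality,
$\Delta$, and $E_m$ \cite[Lemma 2.1]{O}. Apply~\eqref{eq:main} to coprime pairs
with $b/a\to r$ and to their images. Taking logarithms gives
$F_m(r)=rF_m(1/r)=F_m(m-r)$. So these maps preserve $aF_m(b/a)$.
Comparing the constants then gives $G_m(r)=G_m(1/r)=G_m(m-r)$.

Both sides of~\eqref{eq:main} are thus invariant. Every pair with $\Delta>0$ can
be moved to one with $1\le b/a\le m/2$ \cite[Section 3.2]{O}.
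This proves~\eqref{eq:main} in general. It also shows, by continuity, that
$G_m(I)=G_m([1,m/2])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
\prf{1} By Lemma~\ref{lem:limits}, the function $r\mapsto\sigma_c(r^+)$ is locally
bounded and has one-sided limits $\sigma_c(r^\pm)$.
Proposition~\ref{prop:derivative} gives $F_m'(r^\pm)=\sigma_c(r^\pm)$.
These two numbers agree when $r$ is irrational.

\prf{2} By~\eqref{eq:jump}, the jump is $ma\log g_\gamma(t_c)$.
Proposition~\ref{prop:coeff} shows that $g_\gamma\ne1$, so the jump is positive.
It also gives
\[
 ma\sum_{k\ge1}k\,\Omega(k\gamma)\,t_c^k
 =\frac{\zeta(3/2)}{\sqrt{\pi D(r)}}\,a^{-3/2}
 \Bigl(1+O\bigl(a^{-1/2}\log(2a)\bigr)\Bigr).
\]
By~\eqref{eq:answer}, this is the stated formula.

\prf{3} Positive jumps on a dense set exclude concavity.
Any interval contains $\asymp n^2$ reduced fractions of denominator at most $n$.
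So the jumps have infinite sum on every compact interval.
This excludes convexity.

\prf{4} By Pringsheim's theorem, $t_c=e^{-aF_m(r)}$ is a singular point of one of
the algebraic series in Lemma~\ref{lem:series}(3). Such points are algebraic
numbers.
\end{proof}

\begin{corollary}\label{cor:central}
Put $\Lambda=\log\frac{(m-1)^2}{m(m-2)}$. Then
\[
 G_m(1)=\frac{\sqrt m\,(m-2)^{3/4}}{\sqrt{2\pi}\,(m-1)},\qquad
 F_m'(1^+)=\log(m-1)+m(m-1)\Lambda,\qquad
 F_m'(1^-)=F_m'(1^+)-m^2\Lambda.
\]
\end{corollary}
\begin{proof}
Use the cut $1^+$. Define $w$ by $xy=w(1-w)^{m(m-2)}$, and put $p=x(1-w)^m$ and
$q=y(1-w)^{-m(m-1)}$, so that $pq=w$.
The system~\eqref{eq:system} determines $P$ and $Q$ order by order.
Its solution is
\[
 P=(1-w)^{-m}(1+p),\qquad Q=1+q,
\]
since $1+X$ vanishes at $p=-1$ and $1+Y$ vanishes at $q=-1$.
We get $U'=1-mq/(1+q)$ and $V'=-1+mp/(1+p)$. So the cusp is at $p=q=1/(m-1)$,
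where $1-w=e^{-\Lambda}$. At this point
\[
 U''=V''=\frac{m-1}m,\qquad V'''=-U'''=\frac{(m-1)(m-2)}{m^2},\qquad
 g=(1-w)^{-m}.
\]
Substitute these values and $\sigma_c=-\log y$ into~\eqref{eq:answer}
and~\eqref{eq:jump}.
\end{proof}

For the pairs $(a,a+1)$, Theorem~\ref{thm:main} and Corollary~\ref{cor:central}
give
\[
 E_m(a,a+1)\sim\sqrt{\frac{m}{2\pi(m-2)}}\;e^{m(m-1)\Lambda}\,a^{-5/2}\,e^{aF_m(1)}.
\]
This agrees with Stirling's formula applied to the exact value
in~\cite[Theorem 6.6]{W}.

\end{document}
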